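\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=25mm]{geometry}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\n{{\bm n}}

\title{Scattering of wave packets to all orders\\ and recovery of the amplitude's phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2\to N_f$ scattering of wave packets depends on the phase of the plane-wave amplitude, an effect
usually described by the first correction in the packets' momentum spread.
Here the problem is solved for Lorentz-invariant Gaussian packets of any width and any offset.
The cross section is that of a plane wave incident at a complex angle, with explicitly weighted partial waves.
The result extends to packets with phases and to beams, and it gives the corrections of every order with a bound on the remainder.
A sharp bound relating the phase-induced asymmetry to the event rate is derived for arbitrary in-states, including mixed and entangled ones.
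It is then proved that one off-center setting of two spinless Gaussian packets determines the amplitude,
up to a phase that depends only on the final-state invariants and that no in-state can reveal.
A displacement scan does the same for partially coherent beams with arbitrary continuous phases.
Explicit inversion formulas are given, and neither unitarity nor a truncation of partial waves is needed.
\end{abstract}

\section{Introduction}

\subsection{Wave packets and the amplitude's phase}

A collision of plane waves measures the modulus of an amplitude $M=|M|e^{i\zeta}$.
Even with elastic unitarity, the modulus need not fix the phase \cite{Crichton}, and the reconstruction of $\zeta$
from cross sections and theoretical constraints remains an active subject \cite{Montana}.
Wave packets carry more information, because different incoming momenta lead to the same final state and interfere.
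Ivanov noticed that two Bessel beams provide two such paths, whose fringes depend on a difference of phases \cite{Ivanov}.

For normalizable packets, Karlovets \cite{K} used the Wigner formalism of Ref.~\cite{KSS} to obtain the first correction
to the plane-wave cross section of a general $2\to N_f$ process. With momentum widths $\sigma_{1,2}$ and an impact parameter ${\bm b}$,
it contains the asymmetry
\begin{equation}
\mathcal A\simeq\frac{{\bm b}\cdot{\bm\partial}\zeta}{\alpha},\qquad
\alpha=\frac{1}{2\sigma_1^2}+\frac{1}{2\sigma_2^2},
\label{old}
\end{equation}
where ${\bm\partial}$ is the transverse part of $\partial/\partial{\bm p}_1-\partial/\partial{\bm p}_2$.
The phases of the packets shift ${\bm b}$.
Karlovets and Serbo later kept the packets exact while expanding the amplitude to first order \cite{KS}.
Other work treats a scalar model for wide packets \cite{INO},
paraxial Laguerre-Gaussian packets with the amplitude fixed at the mean momenta \cite{YI},
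and the spin structure of tree-level M\o ller scattering \cite{GL}.
For scattering by atoms, the phase-induced asymmetry was studied numerically in Ref.~\cite{MM}.

To our knowledge, three questions remain open in this literature. What replaces Eq.~(\ref{old}) when nothing is small?
How large can the asymmetry be for the best possible in-state? And do the data determine the amplitude?

\subsection{Why complex angles?}

Once the final momenta are measured, the only variable left in the in-state is the direction $\n$ of the relative momentum.
On this sphere a pair of invariant Gaussian packets is just $\exp({\bm a}\cdot\n)$, and the impact parameter is contained in $\Im{\bm a}$.
An off-center collision therefore probes an analytic function at a complex direction, where its modulus and its phase are tied together.

Several of our tools have precedents. The invariant packets are those of Refs.~\cite{Kaiser}.
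Complex displacements are a classical description of Gaussian beams \cite{Deschamps}, and our transform of the amplitude
is a relative of the Segal-Bargmann transform on a sphere \cite{HM}.
Exponential and Gaussian masks are used in Fourier phase retrieval \cite{Walker}.
The commutator argument of Sec.~\ref{one} is standard for tangential Cauchy-Riemann equations \cite{Boggess}.
Sec.~\ref{scan} carries the deconvolution idea of ptychography \cite{RB} over to the sphere,
and the optimization over in-states in Sec.~\ref{bound} is in the spirit of Ref.~\cite{BRM}.

\subsection{What is gained beyond the first correction?}

After fixing the kinematics in Sec.~2, we answer the three questions in turn.
Sec.~3 gives the exact probability (\ref{main}) and its expansion to all orders with an error bound.
Sec.~4 gives the exact asymmetry and the sharp bounds (\ref{trade}), (\ref{signif}).
Sec.~5 proves two uniqueness theorems, with the inversion formulas (\ref{CR}), (\ref{inv}) and (\ref{deconv}).
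Whereas Eq.~(\ref{old}) yields an approximate local slope of $\zeta$, these yield exactly all the information on $M$
that plane-wave detection can provide. Sec.~6 states the limitations.

We set $\hbar=c=1$ and use the metric $(+,-,-,-)$. The incoming particles are massive and distinguishable,
and they are spinless until Sec.~\ref{spin}. The final particles have definite momenta and helicities.

\section{Probability and cross section}

Let a final state $f$ have total momentum $P$, with $s=P^2>(m_1+m_2)^2$.
\textit{All three-vectors below refer to the rest frame of $P$}, so that their scalar products are Lorentz invariants.
In this frame $p_1=(E_1,k\n)$ and $p_2=(E_2,-k\n)$, where $E_{1,2}$ and $k$ depend only on $s$.
We write the invariant amplitude as $M(\n;f)$, and for every rotation $R$
\begin{equation}
M(R\n;Rf)=M(\n;f).
\label{rot}
\end{equation}

Let the in-state $\psi(p_1,p_2)$ be normalized with the measures $d\tilde p=d^3p/[(2\pi)^32\varepsilon]$.
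The usual two-body phase-space integration gives
\begin{equation}
S_{fi}=i\int d\tilde p_1\,d\tilde p_2\,(2\pi)^4\delta^{(4)}(p_1+p_2-P)\,\psi M
=\frac{ik}{4\pi\sqrt s}\int d\n\,\psi M,\qquad d\n\equiv\frac{d\Omega}{4\pi}.
\label{S}
\end{equation}
The same integration shows that the total momentum of the in-state has the probability distribution
\begin{equation}
d\Pi=\frac{d^4P}{(2\pi)^4}\,\frac{k}{4\pi\sqrt s}\int d\n\,|\psi|^2 .
\end{equation}
Denote by $\Psi(\n)$ the restriction of $\psi$ to the sphere, normalized by $\int d\n\,|\Psi|^2=1$,
and put $\rho(\n,\n')=\Psi(\n)\Psi^*(\n')$.
With $d\Gamma=(2\pi)^4\delta^{(4)}(P-\sum p_f)\prod d\tilde p_f$, the probability $|S_{fi}|^2\prod d\tilde p_f$ becomes
\begin{equation}
dW=d\Pi\,\frac{k^2}{\pi}\,w\,\frac{d\Gamma}{4k\sqrt s},\qquad
w=\int d\n\,d\n'\,\rho(\n,\n')\,M(\n;f)M^*(\n';f).
\label{W}
\end{equation}
By linearity this holds for mixed states too, with $\rho$ a positive kernel of unit trace.
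The plane-wave cross section is $d\sigma^{(pw)}=|M|^2d\Gamma/(4k\sqrt s)$.

In the elastic channel $S_{fi}$ also contains the unscattered wave. It is included by using
\begin{equation}
M^{\rm tot}=M-\frac{4\pi i\sqrt s}{k}\,\delta(\n,\n_3)
=-\frac{4\pi i\sqrt s}{k}\sum_{\ell}(2\ell+1)\,S_\ell\,P_\ell(\n\cdot\n_3),
\label{tot}
\end{equation}
where $\n_3={\bm p}_3/|{\bm p}_3|$, $\int d\n\,\delta(\n,\n_3)=1$, and $S_\ell$ are the partial-wave elements of the $S$-matrix.
For this reason $M$ may be any distribution on the sphere in Secs.~\ref{bench} and \ref{one}.

\section{Non-plane-wave scattering to all orders}

\subsection{Generalities}

The invariant Gaussian packets \cite{Kaiser,KS} are
\begin{equation}
\psi_j(p)=N_j\exp\Big\{-\frac{\bar p_j\cdot p}{\sigma_j^2}+ix_j\cdot p\Big\},\qquad
\bar p_j^2=m_j^2,\qquad N_j^{-2}=\frac{\sigma_j^2}{8\pi^2}K_1\Big(\frac{2m_j^2}{\sigma_j^2}\Big).
\label{packet}
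\end{equation}
For $\sigma_j\ll m_j$, each is an ordinary Gaussian of momentum width $\sigma_j$ in its own rest frame, focused at the space-time point $x_j$.
We do not assume this inequality. The exponent of $\psi_1\psi_2$ is linear in $\n$, so up to a constant phase
\begin{equation}
\Psi(\n)=\sqrt{\frac{2a_0}{\sinh2a_0}}\;e^{{\bm a}\cdot\n},\qquad {\bm a}={\bm a}_0-ik{\bm b},\qquad
{\bm a}_0=k\Big(\frac{\bar{\bm p}_1}{\sigma_1^2}-\frac{\bar{\bm p}_2}{\sigma_2^2}\Big),
\label{Psi}
\end{equation}
where ${\bm b}={\bm x}_1-{\bm x}_2$ and $a_0=|{\bm a}_0|$.

Put $\kappa=\sqrt{{\bm a}\cdot{\bm a}}$ with $\Re\kappa>0$. Such a root exists unless ${\bm a}_0\cdot{\bm b}=0$ and $kb\ge a_0$.
We leave this case aside, since its probability follows by continuity.
The vector ${\bm\nu}={\bm a}/\kappa$ obeys ${\bm\nu}\cdot{\bm\nu}=1$. Its real and imaginary parts are therefore orthogonal,
and in a suitable right-handed orthonormal basis
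\begin{equation}
{\bm\nu}=\cosh\eta\;{\bm e}_3-i\sinh\eta\;{\bm e}_1,\qquad
\sinh2\eta=|{\bm\nu}\times{\bm\nu}^*|=\frac{2k\,|{\bm a}_0\times{\bm b}|}{|\kappa|^2}.
\label{nu}
\end{equation}
Thus ${\bm\nu}$ is the axis ${\bm e}_3$ tilted by an imaginary angle, and ${\bm\nu}\cdot{\bm\nu}^*=\cosh2\eta$.

We shall call \textit{central kinematics} the case $P=\bar p_1+\bar p_2$ with ${\bm b}\perp\bar{\bm p}_1$. There
\begin{equation}
a_0=2\alpha k^2,\qquad \tanh\eta=\frac{b}{2\alpha k},\qquad \kappa=\frac{2\alpha k^2}{\cosh\eta},
\label{central}
\end{equation}
${\bm e}_3$ is the collision axis, and ${\bm e}_1={\bm b}/b$.

\subsection{Benchmark case: 2 Gaussian packets $\to$ plane waves}\label{bench}

For all complex $\kappa$ and $z$ one has \cite{DLMF}
\begin{equation}
e^{\kappa z}=\sum_{\ell=0}^\infty(2\ell+1)\,i_\ell(\kappa)P_\ell(z),\qquad
i_\ell(\kappa)=\frac12\int_{-1}^1du\,e^{\kappa u}P_\ell(u),
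\label{Ray}
\end{equation}
where $i_\ell$ is a modified spherical Bessel function.
Since $|i_\ell(\kappa)|\le|\kappa|^\ell e^{|\kappa|}/(2\ell+1)!!$ and $|P_\ell(z)|\le(2|z|+1)^\ell$,
the series converges locally uniformly in $z$, together with all its derivatives.
We may therefore set $z={\bm\nu}\cdot\n$ and integrate it term by term against any distribution $M$.

For a complex unit vector ${\bm v}$ define
\begin{equation}
M_\ell({\bm v})=(2\ell+1)\int d\n\,P_\ell({\bm v}\cdot\n)\,M(\n;f).
\label{Ml}
\end{equation}
This is a polynomial, and on the real sphere it is the $\ell$-th harmonic component of $M$. Eq.~(\ref{Ray}) gives
\begin{equation}
F({\bm v})\equiv2\kappa e^{-\kappa}\int d\n\,e^{\kappa{\bm v}\cdot\n}M(\n;f)=\sum_{\ell=0}^\infty g_\ell\,M_\ell({\bm v}),\qquad
g_\ell=2\kappa e^{-\kappa}i_\ell(\kappa).
\label{F}
\end{equation}
Inserting Eq.~(\ref{Psi}) into Eq.~(\ref{W}), we obtain the exact probability
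\begin{equation}
dW=d\Pi\;\mathcal L\;|F({\bm\nu})|^2\,\frac{d\Gamma}{4k\sqrt s},\qquad
\mathcal L=\frac{k^2}{2\pi}\,\frac{a_0\,e^{2\Re\kappa}}{|\kappa|^2\sinh2a_0}.
\label{main}
\end{equation}
\textit{Two packets scatter as a plane wave that arrives from the complex direction ${\bm\nu}$ and has its $\ell$-th partial wave multiplied by $g_\ell$.}
Spreading is fully included, as is any mismatch of the focal points in space and time.

The factor $\mathcal L$ is a luminosity at fixed $P$. In central kinematics with $\alpha k^2\to\infty$ and $b^2/\alpha$ fixed,
it approaches $e^{-b^2/2\alpha}/(2\pi\alpha)$, in agreement with Ref.~\cite{K}.

For a spinless $2\to2$ process with $M=\sum(2\ell+1)T_\ell(s)P_\ell(\n\cdot\n_3)$, Eq.~(\ref{F}) reads
\begin{equation}
F=\sum_\ell(2\ell+1)\,g_\ell\,T_\ell\,P_\ell(z),\qquad z=\cosh\eta\cos\theta-i\sinh\eta\sin\theta\cos\phi,
\label{F22}
\end{equation}
where $\theta,\phi$ are the angles of $\n_3$ in the basis (\ref{nu}). Here $F$ is an entire function of $z$.
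As $\n_3$ covers the sphere, $z$ \textit{fills} the ellipse with foci $\pm1$ and semi-axes $\cosh\eta$ and $\sinh\eta$.

\subsection{Packets with phases and beams}\label{beams}

Phases $\varphi_{1,2}$ of the packets change neither $d\Pi$ nor the normalization of $\Psi$.
Eq.~(\ref{main}) thus remains exact after the replacement
\begin{equation}
M(\n;f)\to e^{i\varphi_1(p_1)+i\varphi_2(p_2)}M(\n;f)
\label{dress}
\end{equation}
in Eq.~(\ref{Ml}), provided that $M$ is integrable or the phases are smooth.
A polynomial prefactor of a packet, such as the vortex factor $(p_x\pm ip_y)^r$, is a polynomial $q(\n)$ on the sphere.
Apart from normalization, it acts as $q(\partial/\partial{\bm a})$ on $\int d\n\,e^{{\bm a}\cdot\n}M$.

For beams one averages over the centers of the packets. This multiplies $\rho(\n,\n')$ by the mean of
$\exp\{-ik\,\delta{\bm b}\cdot(\n-\n')\}$ over the random part $\delta{\bm b}$ of the offset.
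For profiles $\exp(-{\bm r}^2/\sigma_{b,j}^2)$ the factor is
\begin{equation}
H(\n-\n')=\exp\{-k^2(\n-\n')^2(\sigma_{b,1}^2+\sigma_{b,2}^2)/4\}.
\label{H}
\end{equation}
Note that neither the phases nor this averaging affect the diagonal $\rho(\n,\n)$.

\subsection{All corrections to the plane-wave cross section}\label{corr}

In this subsection $M$ describes the scattered wave alone, and we assume
\begin{equation}
\|M_\ell\|\le{\rm const}\cdot e^{-\eta_0\ell},\qquad \eta_0>\eta,
\label{decay}
\end{equation}
with the norm of $L^2(d\n)$. For $2\to2$ scattering this says that the ellipse (\ref{F22}) lies inside the ellipse of analyticity
of the amplitude \cite{Lehmann}.
Eq.~(\ref{Ml}) is unchanged if $M$ is replaced by $M_\ell$ under the integral.
The Cauchy-Schwarz inequality and the addition theorem then give
$$
|M_\ell({\bm\nu})|^2\le(2\ell+1)P_\ell(\cosh2\eta)\,\|M_\ell\|^2\le(2\ell+1)\,e^{2\eta\ell}\|M_\ell\|^2 .
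$$
Hence $M({\bm\nu})=\sum M_\ell({\bm\nu})$ is the analytic continuation of the amplitude, and the numbers
$\mu_j=\sum_\ell[\ell(\ell+1)]^j|M_\ell({\bm\nu})|$ are all finite.

Integrating by parts $J$ times in Eq.~(\ref{Ray}), we find
$$
g_\ell=\sum_{j<J}\frac{(-1)^j}{\kappa^j}\Big[P_\ell^{(j)}(1)-e^{-2\kappa}P_\ell^{(j)}(-1)\Big]
+\frac{(-1)^J}{\kappa^{J-1}}\int_{-1}^1du\,e^{\kappa(u-1)}P_\ell^{(J)}(u).
$$
The derivatives are proportional to Gegenbauer polynomials, and on $[-1,1]$ they obey \cite{DLMF}
$$
|P_\ell^{(j)}(u)|\le P_\ell^{(j)}(1)=\frac{1}{2^jj!}\prod_{r=0}^{j-1}\big[\ell(\ell+1)-r(r+1)\big]\le\frac{[\ell(\ell+1)]^j}{2^jj!}.
$$
Now multiply by $M_\ell({\bm\nu})$ and sum over $\ell$. In terms of the spherical Laplacian, $\Delta M_\ell=-\ell(\ell+1)M_\ell$, the result is
\begin{gather}
F({\bm\nu})=\sum_{j<J}\frac{1}{j!\,(2\kappa)^j}\prod_{r=0}^{j-1}\big[\Delta+r(r+1)\big]M({\bm\nu})+\mathcal R_J,
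\label{series}\\
|\mathcal R_J|\le\frac{|\kappa|}{\Re\kappa}\,\frac{\mu_J}{J!\,|2\kappa|^J}+e^{-2\Re\kappa}\sum_{j<J}\frac{\mu_j}{j!\,|2\kappa|^j}.
\label{rem}
\end{gather}
No expansion in the impact parameter has been made. The leading term $M({\bm\nu})$ already contains all orders in $\eta$.

To recover the first correction, take central kinematics and let $\alpha\to\infty$ at fixed $b$.
At fixed $P$ we have ${\bm\partial}=\nabla_{\n}/k$ and ${\bm\partial}^2=\Delta/k^2$.
Eqs.~(\ref{central}) and (\ref{series}) with $J=2$ give
$$
F=M-\frac{i\,{\bm b}\cdot{\bm\partial}M}{2\alpha}+\frac{{\bm\partial}^2M}{2\alpha}+\mathcal O(\alpha^{-2}),
$$
with the right-hand side taken at $\n={\bm e}_3$. Wherever $M\ne0$,
\begin{equation}
\frac{|F|^2}{|M|^2}=1+\frac{{\bm b}\cdot{\bm\partial}\zeta}{\alpha}-\frac{({\bm\partial}\zeta)^2}{2\alpha}
+\frac{{\bm\partial}^2|M|}{2\alpha|M|}+\mathcal O(\alpha^{-2}).
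\label{first}
\end{equation}
Both phase-dependent terms coincide with those of Ref.~\cite{K}. The remaining one splits as
$$
\frac{{\bm\partial}^2|M|}{2\alpha|M|}=\frac{|M|\,{\bm\partial}^2|M|-({\bm\partial}|M|)^2}{4\alpha|M|^2}+\frac{{\bm\partial}^2|M|^2}{8\alpha|M|^2}.
$$
The first part is the $\mathcal C_{ij}$ term of Ref.~\cite{K}. The second is the incoherent smearing of $|M|^2$ over the incoming directions.

\subsection{Example: a diffraction cone}

Take elastic scattering with $M=M_0e^{Bt/2}$, where $t=-2k^2(1-\n\cdot\n_3)$ and the slope $B$ is complex, with $\Re B>0$.
We again keep the scattered wave alone. The integrand in Eq.~(\ref{F}) is a single exponential, so
\begin{equation}
F=2\kappa M_0\,e^{-\kappa-\lambda}\,\frac{\sinh\omega}{\omega},\qquad
\omega^2=(\kappa+\lambda)^2+2\kappa\lambda(z-1),\qquad\lambda=Bk^2 .
\label{cone}
\end{equation}
By linearity this also solves any model that is a sum of such exponentials.

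In central kinematics, let $k\to\infty$ with $\alpha$, $B$, ${\bm b}$ and ${\bm q}={\bm p}_{3\perp}$ fixed.
Then $2k^2(z-1)\to-({\bm q}+i{\bm b}/2\alpha)^2$, and
\begin{equation}
\frac{F}{M_0}\to\frac{B_*}{B}\exp\Big\{-\frac{B_*}{2}\Big({\bm q}+\frac{i{\bm b}}{2\alpha}\Big)^2\Big\},\qquad
B_*=\frac{2\alpha B}{2\alpha+B}.
\label{conelim}
\end{equation}
The finite widths renormalize the slope, and the offset makes the momentum transfer complex.

\section{Effects of the amplitude's phase}

\subsection{Scattering asymmetry}

The asymmetry of Ref.~\cite{K} compares two settings with opposite signs of ${\bm b}$ and $\varphi_{1,2}$.
This reversal is the complex conjugation of $\rho$, so for any in-state we define
\begin{equation}
\bar w=\frac{w[\rho]+w[\rho^*]}{2},\qquad \mathcal A=\frac{w[\rho]-w[\rho^*]}{2\bar w}.
\label{Adef}
\end{equation}
For Gaussian packets with ${\bm b}\perp{\bm a}_0$, the number $\kappa$ is real and Eq.~(\ref{main}) gives exactly
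\begin{equation}
\mathcal A=\tanh\ln\left|\frac{F({\bm\nu})}{F({\bm\nu}^*)}\right| .
\label{Aexact}
\end{equation}
In the $2\to2$ case, ${\bm\nu}\to{\bm\nu}^*$ is the same as $\phi\to\phi+\pi$.
The asymmetry reaches $\pm1$ whenever one of the points $z$, $z^*$ is a zero of $F$ and the other is not.

Eq.~(\ref{first}) returns Eq.~(\ref{old}). Since ${\bm\partial}t=2{\bm p}_{3\perp}$, for $2\to2$ scattering it is\footnote{In Sec.~5.1
of the arXiv text of Ref.~\cite{K} this special case has the coefficient 4. The general formula given there, our Eq.~(\ref{old}), implies 2.}
$\mathcal A\simeq2\alpha^{-1}({\bm b}\cdot{\bm p}_3)\,\partial\zeta/\partial t$.
For the cone (\ref{conelim}) the full answer is
\begin{equation}
\mathcal A=\tanh\frac{4\alpha\,({\bm b}\cdot{\bm q})\,\Im B}{|2\alpha+B|^2},
\end{equation}
which holds for any ratio of the packets' size to the range of the interaction.

\subsection{How large can the asymmetry be?}\label{bound}

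For Gaussian envelopes with limited phase gradients, Ref.~\cite{K} argues that $\mathcal A$ stays linear in the inverse size of the beams.
We now drop all restrictions on the shape and purity of the in-state. We require only that its directions $\n$ lie in a given region $\mathcal D$,
on which $M$ is square integrable. In the elastic channel this means that $\n_3$ is outside $\mathcal D$.

Fix $f$, and multiply $M$ by a constant phase so that $\int_{\mathcal D}d\n\,M^2\ge0$.
Its real and imaginary parts are then orthogonal on $\mathcal D$, and $M=Uu+iVv$ with real orthonormal functions $u,v$ and
\begin{equation}
U^2+V^2=\int_{\mathcal D}d\n\,|M|^2,\qquad U^2-V^2=\Big|\int_{\mathcal D}d\n\,M^2\Big|,\qquad U\ge V\ge0 .
\end{equation}
If $V=0$ there is no asymmetry, so let $V>0$.
Let $r$ be the $2\times2$ matrix with entries $r_{uv}=\int d\n\,d\n'\rho(\n,\n')u(\n)v(\n')$, and so on.
It is positive semidefinite, and its trace is at most 1. Eq.~(\ref{W}) gives
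$$
\bar w=X+Y,\qquad \mathcal A\,\bar w=2UV\,\Im r_{uv},\qquad X=U^2r_{uu},\qquad Y=V^2r_{vv}.
$$
The two properties of $r$ imply
\begin{equation}
|\mathcal A|\le\frac{2\sqrt{XY}}{X+Y},\qquad \frac{X}{U^2}+\frac{Y}{V^2}\le1 .
\label{XY}
\end{equation}
The first inequality forces $Y/\bar w\ge(1-\sqrt{1-\mathcal A^2})/2$. As $V\le U$, the second one then yields
\begin{equation}
\bar w\le\left[\frac{1+\sqrt{1-\mathcal A^2}}{2U^2}+\frac{1-\sqrt{1-\mathcal A^2}}{2V^2}\right]^{-1}.
\label{trade}
\end{equation}
Eq.~(\ref{XY}) also gives $\mathcal A^2\bar w\le4/(X^{-1}+Y^{-1})$ and, by the Cauchy-Schwarz inequality,
$X^{-1}+Y^{-1}\ge(U^{-1}+V^{-1})^2$. Hence
\begin{equation}
\mathcal A^2\bar w\le\frac{4U^2V^2}{(U+V)^2}.
\label{signif}
\end{equation}
For Poisson counts, the number of collisions needed to detect the asymmetry in a small bin is inversely proportional to this product.

\textit{Both bounds hold for all pure, mixed and entangled in-states supported in $\mathcal D$, and both are attained.}
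Indeed, take $\Psi=c_uu-ic_vv$ with $c_{u,v}\ge0$ and $c_u^2+c_v^2=1$.
Then $w[\rho]=(\sqrt X+\sqrt Y)^2$ and $w[\rho^*]=(\sqrt X-\sqrt Y)^2$, so both relations (\ref{XY}) are equalities.
Varying $Y/X$ from 0 to 1 saturates Eq.~(\ref{trade}) for every $\mathcal A\in[0,1]$, and $Y/X=V/U$ saturates Eq.~(\ref{signif}).
A product state suffices: let $\psi_1$ take the values $\Psi(\n)$ on the sphere and let $\psi_2$ be constant there.
The optimal state depends on $M$ and $f$.

As an illustration, let $\mathcal D$ be a small cap $|{\bm p}_{1\perp}|\le p_0$, with $M$ smooth and with $M$, ${\bm\partial}\zeta$ nonzero at its center.
To leading order in $p_0$ we have $Uu=|M|$ and $Vv=|M|\,{\bm p}_{1\perp}\cdot{\bm\partial}\zeta$.
Thus $U^2\simeq|M|^2p_0^2/4k^2$ and $V/U\simeq p_0|{\bm\partial}\zeta|/2$. The state that saturates Eq.~(\ref{signif}) has
\begin{equation}
\mathcal A=\frac{2\sqrt{UV}}{U+V}\simeq\sqrt{2p_0|{\bm\partial}\zeta|},\qquad
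\mathcal A^2\,d\bar W\simeq\frac{p_0^4\,({\bm\partial}\zeta)^2}{4\pi}\,d\Pi\,d\sigma^{(pw)},
\label{opt}
\end{equation}
where $d\bar W$ is the probability (\ref{W}) with $w\to\bar w$.
The optimal asymmetry scales as the \textit{square root} of the momentum spread, and even $\mathcal A=1$ is possible at a lower rate.
The statistical sensitivity, however, scales at best as $p_0^4$. Gaussian packets with $b\sim\sqrt\alpha$ already achieve this power,
because for them $\mathcal A^2\mathcal L\sim({\bm\partial}\zeta)^2/\alpha^2$.

\section{Recovery of the amplitude}

\subsection{Generalities}

The substitution
\begin{equation}
M(\n;f)\to e^{i\chi(f)}M(\n;f),\qquad \chi(Rf)=\chi(f),
\label{gauge}
\end{equation}
respects Eq.~(\ref{rot}) and leaves Eq.~(\ref{W}) unchanged for every $\rho$.
No choice of the in-state can therefore reveal $\chi$. For a spinless $2\to2$ process, $\chi$ is a function of $s$ alone.
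We now show that this is the only ambiguity.

Fix $P$ and a reference final state $f$, and consider the rigidly rotated events $R^{-1}f$.
By Eq.~(\ref{rot}) their amplitude is $M(R\n;f)$. We assume that the in-state is known.

\subsection{$1^{\rm st}$ scenario: a single off-center setting}\label{one}

Take the Gaussian packets (\ref{packet}) with ${\bm a}_0\times{\bm b}\ne0$, so that $\eta>0$.
According to Eqs.~(\ref{F}) and (\ref{main}), the distribution of events over their orientation measures
\begin{equation}
I(R)=|G(R)|^2,\qquad G(R)=F(R{\bm\nu}).
\end{equation}
The integral in Eq.~(\ref{F}) is an entire function of ${\bm v}\in\mathbb C^3$, so $G$ is real-analytic on $SO(3)$.

Let $L_j{\bm v}={\bm e}_j\times{\bm v}$, and define $X_jG(R)=\partial_\tau G(Re^{\tau L_j})|_{\tau=0}$.
This is the derivative under a rotation of the whole event by $-\tau$ about ${\bm e}_j$, and $[X_3,X_1]=X_2$.
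The chain rule gives $X_jG=\nabla F\cdot R({\bm e}_j\times{\bm\nu})$. Because ${\bm\nu}\times{\bm\nu}=0$, we have $\sum_j\nu_jX_jG=0$, that is,
\begin{equation}
(\cosh\eta\,X_3-i\sinh\eta\,X_1)\,G=0 .
\label{tang}
\end{equation}
Where $G\ne0$, write $G=\sqrt I\,e^{i\Theta}$ and divide Eq.~(\ref{tang}) by $G$.
The real and imaginary parts give two components of the gradient of $\Theta$, and the commutator supplies the third:
\begin{equation}
\begin{gathered}
X_1\Theta=-\tfrac12\coth\eta\;X_3\ln I,\qquad X_3\Theta=\tfrac12\tanh\eta\;X_1\ln I,\\
X_2\Theta=-\tfrac12\big(\coth\eta\;X_3^2+\tanh\eta\;X_1^2\big)\ln I .
\end{gathered}
\label{CR}
\end{equation}
The first relation is the exact counterpart of Eq.~(\ref{old}): it expresses a slope of the phase through the azimuthal variation of the counting rate.

Suppose that two amplitudes give $|G'|=|G|$ on a nonempty open set of rotations.
If $G$ vanishes throughout this set, both functions vanish identically by analyticity.
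Otherwise, choose a small ball in the set where $G\ne0$. By Eq.~(\ref{CR}), $\Theta'-\Theta$ is a constant $\chi$ there.
The analytic function $G'-e^{i\chi}G$ then vanishes on the ball, and hence on the connected group $SO(3)$.

It remains to pass from $G$ to $M$. Let $dR$ be the normalized Haar measure.
The addition theorem and the orthogonality of the Wigner $D$-functions give
$$
\int dR\,P_\ell(\n\cdot R{\bm v})\,P_{\ell'}(\n'\cdot R{\bm v}')
=\frac{\delta_{\ell\ell'}}{2\ell+1}\,P_\ell(\n\cdot\n')\,P_\ell({\bm v}\cdot{\bm v}')
$$
for real unit vectors. By continuation in their polar angles, this holds also for ${\bm v}={\bm\nu}^*$ and ${\bm v}'={\bm\nu}$.
Applying it to Eqs.~(\ref{Ml}) and (\ref{F}), we obtain
\begin{equation}
M_\ell(\n)=\frac{2\ell+1}{g_\ell\,P_\ell(\cosh2\eta)}\int dR\;P_\ell(\n\cdot R{\bm\nu}^*)\,G(R).
\label{inv}
\end{equation}
The denominator never vanishes: $P_\ell(\cosh2\eta)\ge1$, and all zeros of $i_\ell$ lie on the imaginary axis \cite{DLMF}.
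A distribution is determined by its harmonic components, so we have proved the following.

\begin{quote}
\textit{Let $\Re\kappa>0$ and ${\bm a}_0\times{\bm b}\ne0$ at a given $P$. Then the probabilities of the events $R^{-1}f$,
with $R$ in any nonempty open set, determine $M(\n;f)$ for all $\n$ up to the phase (\ref{gauge}).
This holds for any $N_f$, any widths, and any distribution $M$.}
\end{quote}

For $2\to2$ scattering the reason is easy to see from Eq.~(\ref{F22}): the angular distribution is the modulus of an entire function on a filled ellipse.
In particular, one off-center setting distinguishes the amplitudes of a Crichton pair \cite{Crichton}.
Some offset is necessary, since at ${\bm b}=0$ the kernel $\rho$ is real and $M$ cannot be told from $M^*$.

In the elastic channel the theorem applies to $M^{\rm tot}$ and gives all $S_\ell$ up to a common phase.
For short-range forces $S_\ell\to1$ as $\ell\to\infty$, which fixes this phase as well.
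This last piece of information comes from interference with the unscattered wave.

\subsection{$2^{\rm nd}$ scenario: scanning beams with phases}\label{scan}

Eq.~(\ref{tang}) relies on the form (\ref{Psi}). Now let $\rho$ be any continuous kernel, pure or mixed, and let $M$ be continuous.
We displace the first beam by a variable vector ${\bm x}\in\mathbb R^3$. This does not change $d\Pi$, and the data are
\begin{equation}
w({\bm x},R)=\int d\n\,d\n'\,e^{-ik{\bm x}\cdot(\n-\n')}\rho(\n,\n')\,K(R\n,R\n'),\qquad K(\n,\n')=M(\n;f)M^*(\n';f).
\label{data}
\end{equation}

Parametrize the pairs of directions by
$$
\n=Q\n_+,\qquad\n'=Q\n_-,\qquad \n_\pm=(\cos\beta\cos\phi,\ \cos\beta\sin\phi,\ \pm\sin\beta),
$$
with $Q\in SO(3)$ and $0<\beta<\pi/2$. The difference ${\bm y}=\n-\n'=2\sin\beta\,Q\hat{\bm z}$ does not depend on $\phi$.
The measure on pairs is rotation invariant, and ${\bm y}^2$ is uniformly distributed on $[0,4]$. Therefore
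$$
d\n\,d\n'=\frac{d^3y}{8\pi|{\bm y}|}\,\frac{d\phi}{2\pi}.
$$
Define the Fourier coefficients
$$
K_m(\beta,Q)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-im\phi}K(Q\n_+,Q\n_-),
$$
and define $\rho_m(\beta,Q)$ in the same way. Parseval's identity turns Eq.~(\ref{data}) into
\begin{equation}
w({\bm x},R)=\int_{|{\bm y}|<2}\frac{d^3y}{8\pi|{\bm y}|}\,e^{-ik{\bm x}\cdot{\bm y}}\,C({\bm y},R),\qquad
C({\bm y},R)=\sum_m\rho_{-m}(\beta,Q)\,K_m(\beta,RQ).
\end{equation}
Thus $C$ is found from the scan by a Fourier transformation.
In the elastic channel, the unscattered wave adds terms concentrated at ${\bm y}=0$ and on two spheres in ${\bm y}$-space.
They do not affect the absolutely continuous part of the transform, which still gives $C$ for the scattered wave.

Let $Z_\tau$ be the rotation by $\tau$ about $\hat{\bm z}$. Since $K_m(\beta,Q'Z_\tau)=e^{im\tau}K_m(\beta,Q')$, we can isolate a single term:
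\begin{equation}
\rho_{-m}(\beta,Q)\,K_m(\beta,Q')=\int_0^{2\pi}\frac{d\tau}{2\pi}\,e^{-im\tau}\,C\big(2\sin\beta\,Q\hat{\bm z},\ Q'Z_\tau Q^{-1}\big).
\label{deconv}
\end{equation}
Here $Q$ and $Q'$ are independent. A single $Q$ with $\rho_{-m}(\beta,Q)\ne0$ therefore gives $K_m(\beta,Q')$ for all $Q'$.
For the Gaussian beams of Eq.~(\ref{H}) without phases, the choice $Q\hat{\bm x}={\bm a}_0/a_0$ yields
$$
\rho_m=\frac{2a_0}{\sinh2a_0}\,I_m(2a_0\cos\beta)\,e^{-ik{\bm b}\cdot{\bm y}}H({\bm y}),
$$
with a modified Bessel function $I_m$. This never vanishes.

For a general state it is enough to examine the momentum density $D(\n)=\rho(\n,\n)$.
We call the state \textit{directed} if neither of the functions $D(\n)\pm D(-\n)$ is a polynomial on the sphere.
Two classes of states have this property:
\begin{itemize}
\item $D$ is supported in a cap smaller than a hemisphere. Then both functions vanish on an open band without vanishing identically.
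\item $D=q(\n)e^{2{\bm a}_0\cdot\n}$, with ${\bm a}_0\ne0$ and a polynomial $q$.
Restrict both functions to a great circle through ${\bm a}_0/a_0$ on which $q\not\equiv0$.
At imaginary values of the angle from ${\bm a}_0$ they grow doubly exponentially, which no trigonometric polynomial does.
\end{itemize}
By Sec.~\ref{beams}, the second class contains Gaussian packets with arbitrary continuous phases (Airy packets, for example),
vortex packets with polynomial prefactors, and beams of these with any spatial profile.

Expand $D=\sum D_{Lm'}Y_{Lm'}$. At $\beta=0$ the two directions coincide on a great circle, and
$$
\rho_m(0,Q)=\sum_{L\ge|m|}Y_{Lm}(\pi/2,0)\sum_{m'}\mathsf D^L_{mm'}(Q^{-1})\,D_{Lm'}
$$
in the mean-square sense, where $\mathsf D^L$ are the Wigner matrices.
Their entries are mutually orthogonal, and $Y_{Lm}(\pi/2,0)\ne0$ exactly when $L+m$ is even.
A directed state has infinitely many nonzero harmonics of each parity. For every $m$, therefore, some $Q$ has $\rho_{-m}(0,Q)\ne0$.
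By continuity, $\rho_{-m}(\beta,Q)\ne0$ on an interval $0<\beta<\beta_m$, and Eq.~(\ref{deconv}) gives $K_m$ there.

If $M$ is real-analytic, so is $K_m$ as a function of $\beta$, and it is then determined for all $\beta$.
If instead $\rho$ is real-analytic, the zeros of $\rho_{-m}(\beta,Q)$ in $\beta$ are isolated, and $K_m$ is determined at them by continuity.
In either case $K(\n,\n')$ is known everywhere, and it fixes $M$ up to a constant phase. We have proved the following.

\begin{quote}
\textit{Let the in-state be directed, let $\rho$ and $M$ be continuous, and let at least one of them be real-analytic.
Then the scan (\ref{data}) determines $M(\n;f)$ up to the phase (\ref{gauge}), whatever the phases of the packets and the degree of coherence of the beams.}
\end{quote}

\subsection{Generalization for spin}\label{spin}

Let the incoming particles have spins $s_{1,2}$. The rates now depend on how the spin state varies across a packet \cite{GL}.
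We take it to be independent of momentum in the canonical basis of the rest frame of $P$.
Rotations act on the two-particle spin vector $\xi$ by a momentum-independent matrix $\Lambda(R)$, and the amplitude $M(\n,\xi;f)$ is linear in $\xi$.

The rate is linear in the spin density matrix, and $(2s_1+1)^2(2s_2+1)^2$ suitably chosen product polarizations span all Hermitian matrices.
From these settings we can form, for any $\xi$, the rate of the event $R^{-1}f$ in the spin state $\Lambda(R)^{-1}\xi$.
By rotational invariance, this is the spinless rate for the amplitude $M(R\n,\xi;f)$.
Either theorem then gives $M(\n,\xi;f)M^*(\n',\xi;f)$ for every $\xi$, and the polarization identity gives the products with $\xi'\ne\xi$.
All incoming spin amplitudes are thus determined up to one common phase for each $f$.

\section{Summary and outlook}

The first-order theory of Ref.~\cite{K} is the beginning of an exact one.
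An off-center collision of invariant Gaussian packets measures the amplitude, with known partial-wave weights, at a complex angle.
This gives the probability (\ref{main}) and all corrections (\ref{series}) with a controlled remainder.
The asymmetry can take any value up to unity, and Eq.~(\ref{trade}) is the exact price in the event rate.
One off-center setting, or a scan of general beams, determines the amplitude up to the unavoidable factor (\ref{gauge}).

These results have definite limits. The inversion formulas assume a known in-state and a resolved total momentum.
They establish uniqueness for exact data, and we have not proved stability under noise:
Eq.~(\ref{CR}) contains the large factor $\coth\eta$, and Eqs.~(\ref{inv}) and (\ref{deconv}) divide by small numbers at high harmonics.
The estimate (\ref{rem}) needs the decay (\ref{decay}) and does not cover unscreened Coulomb forces.
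Nor do the results make the hadronic phase accessible with present proton beams, since Eq.~(\ref{opt}) shows
that no shaping of the packets can make up for a small momentum spread.
Natural next steps are a stability estimate at finite resolution in $P$, and an application to slow atoms or electrons,
whose packets can be comparable in size to the range of the interaction.

\end{document}
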